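\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{{\rm E}}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\colon\,}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Boolean algebras and a local LYM inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-dimensional {\em Boolean algebra} in $2^{[n]}$ consists of the sets $X_0\cup\bigcup_{i\in I}X_i$ with $I\subseteq[d]$, where $X_0,\ldots,X_d$ are pairwise disjoint and $X_1,\ldots,X_d$ are non-empty. Johnston, Lu, and Milans showed that a family with no such algebra has Lubell value at most $(1+o(1))(2n)^{1-2^{1-d}}$ and has at most $22\,n^{-1/2^d}2^n$ members.

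We prove a stronger, local inequality, which bounds the $2^{d-1}$-norm of the level densities of the family after averaging over intervals. It lowers the two bounds to $(1+o(1))n^{1-2^{1-d}}$ and $(c_d+o(1))n^{-1/2^d}2^n$, where $c_d<1$ is explicit and the error terms are uniform in $d$. For $d=2$ the first bound is asymptotically best possible, and the constant $c_2=\pi^{-1/4}=0.751\ldots$ cannot be lowered below $0.708$. We also show that $(1+o(1))\sqrt n$ is the least number of colors with which one can avoid monochromatic $2$-dimensional Boolean algebras, and we reduce the upper bound on the two-color Ramsey number of a $d$-dimensional Boolean algebra to about its square root.
\end{abstract}

\section{History}
We write $[n]$ for $\{1,\ldots,n\}$ and $2^{[n]}$ for the family of all its subsets.

\begin{definition}
Let $X_0,X_1,\ldots,X_d$ be pairwise disjoint subsets of $[n]$ such that $X_1,\ldots,X_d$ are non-empty. The family
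\[\left\{X_0\cup\bigcup_{i\in I}X_i\st I\subseteq[d]\right\}\]
is called a $d$-dimensional {\em Boolean algebra}, or a {\em copy of $\B_d$}. A family with no subfamily of this form is {\em $\B_d$-free}.
\end{definition}

Let $b(n,d)$ denote the size of a largest $\B_d$-free family in $2^{[n]}$. The $\B_1$-free families are the antichains, so $b(n,1)$ is given by Sperner's theorem. Erd\H{o}s and Kleitman~\cite{EK} showed that $b(n,2)$ has order $n^{-1/4}2^n$. For every fixed $d$, Gunderson, R\"odl, and Sidorenko~\cite{GRS} obtained
\begin{equation}\label{eq:GRS}
n^{-\frac{d}{2^{d+1}-2}-o(1)}\cdot2^n\le b(n,d)\le(10d)^d\,n^{-1/2^d}\cdot2^n
\end{equation}
for large $n$. Their lower bound comes from a problem about integers.

\begin{definition}
An {\em affine $d$-cube} is a set $\{x_0+\sum_{i\in I}x_i\st I\subseteq[d]\}$, where $x_0\ge0$ and $x_1,\ldots,x_d\ge1$ are integers, not necessarily distinct.
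\end{definition}

Let $b'(n,d)$ denote the size of a largest subset of $\{0,\ldots,n\}$ with no affine $d$-cube. For fixed $d$ it is known that
\begin{equation}\label{eq:int}
n^{1-\frac{d}{2^d-1}-o(1)}\le b'(n,d)\le(1+o(1))\,n^{1-2^{1-d}}.
\end{equation}
The lower bound is due to Gunderson and R\"odl~\cite{GR}. The upper bound is due to Erd\H{o}s and Tur\'an~\cite{ET} for $d=2$ and to S\'andor~\cite{San} in general. Cilleruelo and Tesoro~\cite{CT} sharpened its error term and conjectured that it has the correct order of magnitude.

\begin{definition}
For $\F\subseteq2^{[n]}$ and $0\le t\le n$, let $\rho_\F(t)$ be the proportion of the $t$-subsets of $[n]$ that lie in $\F$. Put $\rho_\F(t)=0$ for all other integers $t$. The {\em Lubell function} of $\F$ is
\[h_n(\F):=\sum_t\rho_\F(t)=\sum_{F\in\F}\binom{n}{|F|}^{-1}.\]
For a finite non-empty interval $I$ of integers, put $\rho_\F(I):=\frac1{|I|}\sum_{t\in I}\rho_\F(t)$.
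\end{definition}

Let $\lambda(n,d)$ be the maximum of $h_n(\F)$ over all $\B_d$-free families. The sizes of the members of a copy of $\B_d$ form an affine $d$-cube. So if $H$ has no affine $d$-cube, then the union of the levels indexed by $H$ is $\B_d$-free, and
\begin{equation}\label{eq:levels}
b'(n,d)\le\lambda(n,d).
\end{equation}

The best upper bounds on $\lambda(n,d)$ and $b(n,d)$ that we know of are those of Johnston, Lu, and Milans~\cite{JLM}. With $\alpha_1(n)=1$ and $\alpha_d(n)=\frac12+\sqrt{2n\alpha_{d-1}(n)+\frac14}$, they proved that for large $n$
\begin{equation}\label{eq:JLM}
\lambda(n,d)\le\alpha_d(n)=(1+o(1))(2n)^{1-2^{1-d}},\qquad b(n,d)\le22\,n^{-1/2^d}\cdot2^n.
\end{equation}
We improve both inequalities for every $d\ge2$.

\begin{theorem}\label{t:bnd}
There is an absolute constant $C$ such that for all $n\ge1$ and $d\ge2$,
\[b(n,d)\le\left(c_d+Cn^{-1/16}\right)n^{-1/2^d}\cdot2^n,\]
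where
\[c_d:=\left(\frac2\pi\right)^{2^{-d}}\left(1-2^{1-d}\right)^{\frac12-2^{-d}}<1.\]
\end{theorem}

The first values are $c_2=\pi^{-1/4}=0.751\ldots$, $c_3=0.848\ldots$, and $c_4\approx0.917$.

In \cite{JLM} the bound on $b(n,d)$ is found by cutting the levels into intervals and estimating each interval separately. Theorem~\ref{t:bnd} rests instead on the following inequality, which treats all the intervals at once.

\begin{theorem}\label{t:local}
Let $d\ge1$ and $p=2^{d-1}$. Let $I_1,\ldots,I_k$ be pairwise disjoint intervals of integers, each with at least $\ell\ge1$ elements, and let $L=\sum_j|I_j|$. Then for every $n$ and every $\B_d$-free family $\F\subseteq2^{[n]}$,
\begin{equation}\label{eq:local}
\left(\sum_{j=1}^k|I_j|\,\rho_\F(I_j)^p\right)^{1/p}\le(1+\eps)^2,\qquad\mbox{where }\eps=\frac{L^{1/4}}{\ell^{1/2}}.
\end{equation}
\end{theorem}

The model for \eqref{eq:local} is the LYM inequality $\sum_t\rho_\F(t)\le1$ for antichains. Taking the single interval $\{0,\ldots,n\}$ gives our bound on the Lubell function.

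\begin{corollary}\label{c:lubell}
For all $n,d\ge1$,
\[\lambda(n,d)\le\left(1+(n+1)^{-1/4}\right)^2(n+1)^{1-2^{1-d}}.\]
\end{corollary}

This removes the factor $2^{1-2^{1-d}}$ from \eqref{eq:JLM}. By \eqref{eq:levels} it extends the upper bound in \eqref{eq:int}, with the same leading constant, from unions of levels to arbitrary families.

With several intervals, the gain over \eqref{eq:JLM} can be unbounded. Suppose that the sizes of the members of $\F$ lie in $k\le\ell$ disjoint intervals of length $\ell$, placed arbitrarily far apart. The argument of \cite{JLM} gives $h_n(\F)=O(k\ell^{1-1/p})$. Theorem~\ref{t:local} and H\"older's inequality give $h_n(\F)\le4(k\ell)^{1-1/p}$, which is smaller by a factor of order $k^{1/p}$. Some dependence on $\eps$ is necessary in \eqref{eq:local}: if $d=2$, $\F$ is the union of the levels $2\ell,4\ell,\ldots,2^k\ell$, and $I_j$ is the interval of length $\ell$ starting at $2^j\ell$, then the left side equals $\eps^2$.

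For comparison we record the following lower bounds.

\begin{theorem}\label{t:lower}
Fix $d\ge2$. Then $\lambda(n,d)\ge b'(n,d)\ge(1-o(1))n^{1-1/d}$, and $b(n,d)\ge0.708\,n^{-1/(2d)}\cdot2^n$ for all large $n$.
\end{theorem}

For $d=2$ the construction is that of Bose~\cite{Bose}. For $d=3$ the order $n^{2/3}$ is already known for the integer problem~\cite{KKM,CT}, and for general $d$ a closely related construction of box-free hypergraphs was given by Gordeev~\cite{Gor}. For $d=4$ the theorem replaces the exponent $-2/15$ in \eqref{eq:GRS} by $-1/8$, which we have not seen stated. For $d\ge5$ it is weaker than \eqref{eq:GRS}. In dimension two our upper and lower bounds combine as follows.

\begin{corollary}\label{c:two}
We have $\lambda(n,2)=(1+o(1))\sqrt n$. For all large $n$,
\[0.708\,n^{-1/4}\cdot2^n\le b(n,2)\le0.752\,n^{-1/4}\cdot2^n.\]
\end{corollary}

We do not improve the powers of $n$ in \eqref{eq:JLM}. They are optimal for $d=2$, and they are optimal for all $d$ if the conjecture of Cilleruelo and Tesoro holds. For $d\ge3$ we do not know whether Corollary~\ref{c:lubell} is sharp; a smaller leading constant would also improve \eqref{eq:int}.

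The proof of Theorem~\ref{t:local} draws on three earlier ideas. The induction through the families $\F_S$ defined below is from \cite{JLM}. Counting pairs in a sliding window is the method of Erd\H{o}s and Tur\'an~\cite{ET}. Summing powers of the counts in many intervals goes back to Erd\H{o}s's theorem on infinite Sidon sequences, which is extended to affine cubes in \cite{CT}. The integer results cannot simply be applied along chains, since the levels at which a chain meets a $\B_d$-free family may contain cubes; for instance, a full chain is itself $\B_2$-free. We therefore work throughout with averages over a random chain.

Section 2 contains the proofs of Theorems \ref{t:bnd}, \ref{t:local}, and \ref{t:lower}. Section 3 gives applications to colorings. A routine binomial estimate is left to the Appendix.

\section{Proofs of Theorems \ref{t:bnd}, \ref{t:local}, and \ref{t:lower}}

Let $\F\subseteq2^{[n]}$. Choose a full chain $\emptyset=C_0\subset C_1\subset\cdots\subset C_n=[n]$ uniformly at random, and let $T=\{t\st C_t\in\F\}$. Then $\Pr[t\in T]=\rho_\F(t)$ for every integer $t$. For an integer $a\ge1$ and an interval $I$, put
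\[\sigma_a(I):=\frac1{|I|}\sum_{t\in I}\Pr[t\in T\mbox{ and }t+a\in T].\]
For non-empty $S\subseteq[n]$, let $\F_S$ consist of the sets $A\subseteq[n]\setminus S$ such that both $A$ and $A\cup S$ lie in $\F$. We regard $[n]\setminus S$ as the ground set of $\F_S$.

\begin{lemma}\label{l:link}
If $d\ge2$ and $\F$ is $\B_d$-free, then each $\F_S$ is $\B_{d-1}$-free. Moreover, $\sigma_a(I)=0$ for $a>n$, and for $1\le a\le n$,
\[\sigma_a(I)=\binom na^{-1}\sum_{|S|=a}\rho_{\F_S}(I).\]
\end{lemma}
\begin{proof}
If $X_0,\ldots,X_{d-1}$ generate a copy of $\B_{d-1}$ in $\F_S$, then $X_0,\ldots,X_{d-1},S$ generate a copy of $\B_d$ in $\F$. The claim for $a>n$ is clear.

Let $0\le t\le n-a$. The set $S=C_{t+a}\setminus C_t$ is a uniform $a$-subset of $[n]$, and given $S$, the set $C_t$ is a uniform $t$-subset of $[n]\setminus S$. Both $t$ and $t+a$ lie in $T$ exactly when $C_t\in\F_S$. Hence
\[\Pr[t\in T\mbox{ and }t+a\in T]=\binom na^{-1}\sum_{|S|=a}\rho_{\F_S}(t).\]
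For all other $t$ both sides vanish. Now average over $t\in I$.
\end{proof}

\begin{lemma}\label{l:window}
For every family $\F$, every interval $I$, and every integer $m\ge1$,
\[\rho_\F(I)^2\le\left(1+\frac{m-1}{|I|}\right)\left(\frac{\rho_\F(I)}m+\sum_{a=1}^{m-1}\frac{2(m-a)}{m^2}\,\sigma_a(I)\right).\]
\end{lemma}
\begin{proof}
Let $J$ range over the $|I|+m-1$ intervals of $m$ integers that meet $I$, and let $Y_J=|T\cap I\cap J|$. Each element of $I$ lies in $m$ of these intervals. Two elements of $I$ at distance $a$ lie together in $\max\{m-a,0\}$ of them. Therefore
\begin{align*}
\sum_J\E Y_J&=m|I|\rho_\F(I),\\
\sum_J\E Y_J^2&\le m|I|\rho_\F(I)+2\sum_{a=1}^{m-1}(m-a)|I|\sigma_a(I).
\end{align*}
The second line is an inequality because $\sigma_a(I)$ also counts pairs with $t+a\notin I$. By the Cauchy--Schwarz inequality,
\[\Big(\sum_J\E Y_J\Big)^2\le(|I|+m-1)\sum_J\E Y_J^2.\]
Substitute and divide by $m^2|I|^2$.
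\end{proof}

The coefficients $2(m-a)/m^2$ do not depend on $I$. This is what allows us to combine different intervals.

\medskip
{\bf Proof of Theorem \ref{t:local}:}
Fix the intervals $I_1,\ldots,I_k$, and with them $\ell$, $L$, and $\eps$. For a real function $f$ on $\{I_1,\ldots,I_k\}$ and $\gamma\ge1$, write
\[\|f\|_\gamma=\left(\sum_{j=1}^k\frac{|I_j|}L\,|f(I_j)|^\gamma\right)^{1/\gamma}.\]
The weights $|I_j|/L$ sum to $1$, so this norm is non-decreasing in $\gamma$. Inequality \eqref{eq:local} says that
\begin{equation}\label{eq:norm}
\|\rho_\F\|_p\le(1+\eps)^2L^{-1/p}.
\end{equation}
We prove \eqref{eq:norm} by induction on $d$, for all $n\ge0$ at once. The intervals are not required to lie in $\{0,\ldots,n\}$, so they stay fixed when the ground set shrinks.

If $d=1$, then $\F$ is an antichain and $|T|\le1$. Thus $\|\rho_\F\|_1\le\E|T|/L\le1/L$.

Now let $d\ge2$, and set
\[u=\|\rho_\F\|_p,\qquad v=L^{-1/p},\qquad s=(1+\eps)v.\]
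We may assume that $u>0$. Each $\F_S$ is $\B_{d-1}$-free, so the induction hypothesis gives $\|\rho_{\F_S}\|_{p/2}\le(1+\eps)^2L^{-2/p}=s^2$. By Lemma~\ref{l:link} and the triangle inequality,
\[\|\sigma_a\|_{p/2}\le s^2\qquad\mbox{for every }a\ge1.\]

Apply Lemma~\ref{l:window} to every $I_j$ with the same $m$, use $|I_j|\ge\ell$, and take the $(p/2)$-norm of both sides. We have $\|\rho_\F^2\|_{p/2}=u^2$ and $\|\rho_\F\|_{p/2}\le u$, and the coefficients $2(m-a)/m^2$ sum to $1-1/m$. It follows that
\[u^2\le\left(1+\frac{m-1}\ell\right)\left(\frac um+s^2\right).\]
Choose $m=\lceil x\rceil$, where $x=\sqrt{u\ell}/s$. Then
\[u^2\le\left(1+\frac x\ell\right)\left(\frac ux+s^2\right)=\left(s+\sqrt{u/\ell}\right)^2,\]
and hence
\begin{equation}\label{eq:step}
\sqrt u\left(\sqrt u-\ell^{-1/2}\right)\le(1+\eps)v.
\end{equation}
Since $p\ge2$, we have $v\ge L^{-1/2}$, and so $\ell^{-1/2}=\eps L^{-1/4}\le\eps\sqrt v$. If $\sqrt u>(1+\eps)\sqrt v$, then $\sqrt u-\ell^{-1/2}>\sqrt v$, and multiplying these two inequalities contradicts \eqref{eq:step}. Therefore $u\le(1+\eps)^2v$, which is \eqref{eq:norm}.
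\hfill$\square$

\medskip
To pass from densities to cardinality we use the following estimate, which is proved in the Appendix.

\begin{lemma}\label{l:bin}
Let $n$ be large and $\ell=\lceil n^{2/5}\rceil$. Let $I_1,\ldots,I_k$ be disjoint intervals of $\ell$ integers each, all of whose elements are within $2n^{11/20}$ of $n/2$. Let $W_j=\max_{t\in I_j}2^{-n}\binom nt$. Then, uniformly for $1\le\gamma\le2$,
\[\sum_{j=1}^k\ell W_j^\gamma\le\left(1+O(n^{-1/10})\right)\gamma^{-1/2}\left(\frac2{\pi n}\right)^{(\gamma-1)/2}.\]
\end{lemma}

{\bf Proof of Theorem \ref{t:bnd}:}
All implied constants in this proof are absolute. Since $b(n,d)\le2^n$ and $n^{-1/2^d}\ge n^{-1/4}$, bounded values of $n$ are covered by enlarging $C$. So let $n$ be large, and let $\F\subseteq2^{[n]}$ be $\B_d$-free.

Put $\ell=\lceil n^{2/5}\rceil$. Cover the integers $t$ with $|t-n/2|\le n^{11/20}$ by as few consecutive disjoint intervals $I_1,\ldots,I_k$ of length $\ell$ as possible. These intervals satisfy the hypothesis of Lemma~\ref{l:bin}. Their total length is $L=O(n^{11/20})$, so
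\[\eps=L^{1/4}\ell^{-1/2}=O(n^{11/80-1/5})=O(n^{-1/16}).\]
By Hoeffding's inequality, the proportion of subsets of $[n]$ whose size lies in no $I_j$ is at most $\eta:=2\exp(-2n^{1/10})$.

Let $p=2^{d-1}$, and let $\gamma=p/(p-1)\in(1,2]$ be the conjugate exponent. H\"older's inequality, followed by Lemma~\ref{l:bin} and Theorem~\ref{t:local}, gives
\begin{align*}
2^{-n}|\F|&\le\eta+\sum_{j=1}^k\ell\,W_j\,\rho_\F(I_j)\\
&\le\eta+\Big(\sum_j\ell W_j^\gamma\Big)^{1/\gamma}\Big(\sum_j\ell\rho_\F(I_j)^p\Big)^{1/p}\\
&\le\eta+\left(1+O(n^{-1/16})\right)\gamma^{-1/(2\gamma)}\left(\frac2{\pi n}\right)^{1/(2p)}.
\end{align*}
Here $1/\gamma=1-2^{1-d}$ and $2p=2^d$, so the last term equals $(1+O(n^{-1/16}))c_dn^{-1/2^d}$. Finally, $\eta=O(n^{-1/16}n^{-1/4})$, so $\eta$ is absorbed by the error term.
\hfill$\square$

\medskip
{\bf Proof of Theorem \ref{t:lower}:}
Let $I\subseteq\{0,\ldots,n\}$ be an interval, and let $q$ be the least prime with $q^d>|I|$. By the prime number theorem, $q=(1+o(1))|I|^{1/d}$ as $|I|\to\infty$. Fix a generator $\theta$ of the multiplicative group of $\mathbb F_{q^d}$. For an $\mathbb F_q$-linear map $\phi\colon\mathbb F_{q^d}\to\mathbb F_q$, let
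\begin{equation}\label{eq:H}
H_\phi=\{t\in I\st\phi(\theta^t)=1\}.
\end{equation}

We claim that $H_\phi$ contains no affine $d$-cube. Suppose that $x_0,\ldots,x_d$ generate one. For $1\le j\le d$ we have $1\le x_j\le|I|-1<q^d-1$, so $a_j:=\theta^{x_j}\ne1$. For $0\le j\le d$, let $V_j$ be the $\mathbb F_q$-span of the elements $\theta^{x_0}\prod_{i\in J}a_i$ with $J\subseteq[j]$. Then $V_j=V_{j-1}+a_jV_{j-1}$ for $j\ge1$. Since $\phi$ equals $1$ on all these spanning elements, it vanishes on $(a_j-1)V_{j-1}$.

If $V_j=V_{j-1}$, then $(a_j-1)V_{j-1}\subseteq V_{j-1}$, and equality holds because multiplication by $a_j-1$ is injective. Then $\phi$ vanishes on $V_{j-1}$, although $\phi(\theta^{x_0})=1$. So the dimension increases at every step, and $\dim V_d\ge d+1$. This is impossible in $\mathbb F_{q^d}$, and the claim follows.

If $\phi$ is a uniformly random linear map, then each $t\in I$ lies in $H_\phi$ with probability $1/q$. Taking $I=\{0,\ldots,n\}$ gives $b'(n,d)\ge(n+1)/q$. With \eqref{eq:levels}, this proves the first assertion.

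For the second, let $I$ consist of the integers within $0.7\sqrt n$ of $n/2$. For some $\phi$, the levels indexed by $H_\phi$ contain at least $\frac1q\sum_{t\in I}\binom nt$ sets. By the central limit theorem, this number is
\[(1+o(1))\,\frac{2\Phi(1.4)-1}{(1.4\sqrt n)^{1/d}}\cdot2^n,\]
where $\Phi$ is the standard normal distribution function. Since $2\Phi(1.4)-1>0.8384$ and $1.4^{1/d}\le\sqrt{1.4}<1.1833$, the constant exceeds $0.708$.
\hfill$\square$

\section{Ramsey-type results}

\subsection{Multi-color Ramsey results}
For $n\ge d$, let $r(d,n)$ be the largest $r$ for which a monochromatic copy of $\B_d$ appears in every $r$-coloring of $2^{[n]}$. Let $R_r(\B_d)$ be the least $n$ for which this happens with $r$ colors. Gunderson, R\"odl, and Sidorenko~\cite{GRS} determined $r(2,n)$ up to a constant factor, with upper bound $(1+o(1))\sqrt n$. Johnston, Lu, and Milans~\cite{JLM} obtained $R_r(\B_d)<(2r)^{2^{d-1}}$ for $d\ge3$, so that $r(d,n)\ge(\frac12-o(1))n^{2^{1-d}}$. Corollary~\ref{c:lubell} closes the gap for $d=2$ and replaces $2r$ by $r$.

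\begin{theorem}\label{t:ramsey}
For all $r,d\ge2$,
\begin{equation}\label{eq:R}
R_r(\B_d)\le r^{2^{d-1}}\exp\left(2^d\,r^{-2^{d-3}}\right).
\end{equation}
For fixed $d\ge2$,
\[(1-o(1))\,n^{2^{1-d}}\le r(d,n)\le(d+o(1))\,n^{1/d}.\]
Moreover, $r(2,n)=(1+o(1))\sqrt n$.
\end{theorem}

The exponential factor in \eqref{eq:R} tends to $1$ as $r+d\to\infty$. For two colors we get $R_2(\B_d)\le(1+o(1))2^{2^{d-1}}$, in place of the earlier $2^{2^d}$.

\medskip
{\bf Proof of Theorem \ref{t:ramsey}:}
Write $N=n+1$ and $p=2^{d-1}$. Suppose that $2^{[n]}$ is partitioned into $r$ families, each $\B_d$-free. Their Lubell values sum to $N$, so Corollary~\ref{c:lubell} gives
\begin{equation}\label{eq:colors}
N^{1/p}\le r\left(1+N^{-1/4}\right)^2.
\end{equation}
Taking $r=r(d,n)+1$ proves the lower bound on $r(d,n)$. If $N\ge r^p$, then \eqref{eq:colors} yields
\[N\le r^p\left(1+r^{-p/4}\right)^{2p}\le r^p\exp\left(2p\,r^{-p/4}\right),\]
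and the same bound is trivial if $N<r^p$. Such a partition exists for $n=R_r(\B_d)-1$, which proves \eqref{eq:R}.

For the upper bounds we color each set according to its size. It suffices to cover $I=\{0,\ldots,n\}$ by few sets with no affine $d$-cube. Let $\phi_1,\ldots,\phi_d$ be the coordinate maps for a basis of $\mathbb F_{q^d}$, with $q$ as in the proof of Theorem~\ref{t:lower}. Every $\theta^t$ has a non-zero coordinate. Hence the $d(q-1)$ sets $H_{c\phi_i}$ from \eqref{eq:H}, with $c\ne0$, cover $I$. This gives $r(d,n)\le(d+o(1))n^{1/d}$.

For $d=2$ we recall the known sharper covering (see \cite{BECG,GRS}). Let $q$ be the least prime with $M:=q^2+q+1>n$. By Singer's theorem~\cite{Sin}, there is a set $D\subseteq\mathbb Z_M$ of size $q+1$ such that each non-zero residue is a difference of two elements of $D$ in exactly one way. The $q+1$ translates $D-a$ with $a\in D$ cover $\mathbb Z_M$. An affine $2$-cube in $I$ whose residues lie in one translate would represent the non-zero residue $x_1$ in two ways. Thus $r(2,n)\le q=(1+o(1))\sqrt n$.
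\hfill$\square$

\subsection{Canonical Ramsey results}
Let $\CR(r,s)$ be the least $n$ such that every coloring of $2^{[n]}$, with any number of colors, has a monochromatic copy of $\B_s$ or a copy of $\B_r$ whose members all have different colors. The bound $\CR(r,s)\le r2^{(2r+1)2^{s-1}-2}$ was proved in \cite{JLM}. Inserting Corollary~\ref{c:lubell} into the probabilistic argument given there saves a factor of $2^{2^s-2}$.

\begin{theorem}
For $r\ge2$ and $s\ge3$, we have $\CR(r,s)<r\,2^{(2r-1)2^{s-1}}$.
\end{theorem}
\begin{proof}
Let $t=2^{(2r-1)2^{s-1}}-1$ and $\eps=(t+1)^{-1/4}$, so that $\eps\le2^{1-2r}\le2^{-r-1}$. Take a coloring of $2^{[rt]}$ with no monochromatic $\B_s$, and split $[rt]$ into $t$-sets $U_1,\ldots,U_r$. Independently for each $i$, pick a size uniformly from $\{0,\ldots,t\}$, and let $X_i$ be a uniform subset of $U_i$ of that size. Then $\Pr[X_i\in\F]=h_t(\F)/(t+1)$ for every $\F\subseteq2^{U_i}$.

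Write $X_I=\bigcup_{i\in I}X_i$. Let $I\ne J$, say $m\in I\setminus J$, and condition on all $X_i$ with $i\ne m$. The values of $X_m$ for which $X_I$ receives the color of $X_J$ form a $\B_s$-free family. By Corollary~\ref{c:lubell}, the two colors agree with probability at most $(1+\eps)^22^{1-2r}$. So the probability that some pair agrees is at most
\[\binom{2^r}2\,2^{1-2r}(1+\eps)^2=(1-2^{-r})(1+\eps)^2\le(1-2\eps)(1+\eps)^2<1.\]
For some outcome, therefore, the $2^r$ sets $X_I$ have different colors. In particular no $X_i$ is empty, and these sets form a copy of $\B_r$.
\end{proof}

\section{Appendix}
{\bf Proof of Lemma \ref{l:bin}:}
Let $g_0=\sqrt{2/(\pi n)}$ and $g(x)=g_0\exp(-2(x-n/2)^2/n)$. For an integer $t=n/2+y$ with $|y|\le2n^{11/20}$, Stirling's formula gives
\[2^{-n}\binom nt=g(t)\left(1+O\Big(\frac1n+\frac{y^2}{n^2}+\frac{y^4}{n^3}\Big)\right)=g(t)\left(1+O(n^{-4/5})\right).\]
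It is therefore enough to prove the lemma with $W_j$ replaced by the maximum $G_j$ of $g$ on the real interval $K_j=[\min I_j,\ \min I_j+\ell]$.

The maximum of $g^\gamma$ on $K_j$ exceeds its mean on $K_j$ by at most its total variation on $K_j$. The intervals $K_j$ have disjoint interiors, and the total variation of $g^\gamma$ on the real line is $2g_0^\gamma$. Hence
\begin{align*}
\sum_j\ell G_j^\gamma&\le\int_{-\infty}^\infty g(x)^\gamma\,dx+2\ell g_0^\gamma\\
&=\gamma^{-1/2}g_0^{\gamma-1}\left(1+2\sqrt\gamma\,\ell g_0\right).
\end{align*}
Since $\gamma\le2$ and $\ell g_0=O(n^{-1/10})$, the lemma follows.
\hfill$\square$

\begin{thebibliography}{99}
\bibitem{Bose} R.~C. Bose, An affine analogue of Singer's theorem, {\em J. Indian Math. Soc.} 6 (1942), 1--15.

\bibitem{BECG} T.~C. Brown, P. Erd\H{o}s, F.~R.~K. Chung, and R.~L. Graham, Quantitative forms of a theorem of Hilbert, {\em J. Combin. Theory Ser. A} 38 (1985), 210--216.

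\bibitem{CT} J. Cilleruelo and R. Tesoro, On sets free of sumsets with summands of prescribed size, {\em Combinatorica} 38 (2018); arXiv:1504.00137.

\bibitem{EK} P. Erd\H{o}s and D. Kleitman, On collections of subsets containing no 4-member Boolean algebra, {\em Proc. Amer. Math. Soc.} 28 (1971), 87--90.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, On a problem of Sidon in additive number theory, and on some related problems, {\em J. London Math. Soc.} 16 (1941), 212--215.

\bibitem{Gor} A. Gordeev, Combinatorial Nullstellensatz and Tur\'an numbers of complete $r$-partite $r$-uniform hypergraphs, {\em Discrete Math.} 347 (2024).

\bibitem{GR} D.~S. Gunderson and V. R\"odl, Extremal problems for affine cubes of integers, {\em Combin. Probab. Comput.} 7 (1998), 65--79.

\bibitem{GRS} D.~S. Gunderson, V. R\"odl, and A. Sidorenko, Extremal problems for sets forming Boolean algebras and complete partite hypergraphs, {\em J. Combin. Theory Ser. A} 88 (1999), 342--367.

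\bibitem{JLM} T. Johnston, L. Lu, and K.~G. Milans, Boolean algebras and Lubell functions, {\em J. Combin. Theory Ser. A} 136 (2015), 174--183; arXiv:1307.3312.

\bibitem{KKM} N.~H. Katz, E. Krop, and M. Maggioni, Remarks on the box problem, {\em Math. Res. Lett.} 9 (2002), 515--519.

\bibitem{San} C. S\'andor, An upper bound for Hilbert cubes, {\em J. Combin. Theory Ser. A} 114 (2007), 1157--1159.

\bibitem{Sin} J. Singer, A theorem in finite projective geometry and some applications to number theory, {\em Trans. Amer. Math. Soc.} 43 (1938), 377--385.
\end{thebibliography}

\end{document}
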